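# A bootstrap for Chatterjee's rank correlation based on the empirical beta copula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resampling from the empirical beta copula is shown to estimate the distribution of Chatterjee's rank correlation consistently for every bivariate law with continuous margins, although Efron's bootstrap fails even under independence. The scheme uses the full sample size, has no tuning parameter and requires no smoothness. Under a bounded variation condition, its error is of order $n^{-1/2}$, a rate that no method can improve. The laws for which the resulting confidence interval has the nominal level are characterized.

## 1. Introduction

Let $(X,Y)$ be a random pair with continuous marginal distribution functions $F$ and $G$ and with copula $C$. Put $U=F(X)$ and $V=G(Y)$, and let $K_C(u,v)=\mathbb P(V\le v\mid U=u)$ be the conditional distribution function, a version of $\partial C/\partial u$. The extent to which $Y$ is a function of $X$ is measured by

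$$\xi(C)=1-6\int_0^1\!\!\int_0^1K_C(u,v)\{1-K_C(u,v)\}\,du\,dv \tag{1.1}$$

(Dette, Siburg and Stoimenov, 2013). This number is zero if and only if $X$ and $Y$ are independent, and one if and only if $Y$ is almost surely a measurable function of $X$. Given a random sample of size $n$, let $r_i$ be the rank of the $Y$-value paired with the $i$th smallest $X$-value. Chatterjee (2021) proposed the estimator

$$\xi_n=1-\frac{3}{n^2-1}\sum_{i=1}^{n-1}|r_{i+1}-r_i|. \tag{1.2}$$

He proved that it is strongly consistent and, under independence, asymptotically normal. Lin and Han (2022) established asymptotic normality around the mean whenever $\xi(C)<1$ and constructed a variance estimator, and Kroll (2024) allowed for discontinuous laws. Other estimators of (1.1) are studied in Lin and Han (2023), Azadkia and Dette (2026) and Dette and Han (2026).

Despite its asymptotic normality, $\xi_n$ cannot be bootstrapped in the usual way. Lin and Han (2024) proved that Efron's bootstrap is inconsistent already under independence. The statistic compares neighbours, and in a resample the neighbour of a point is often a copy of that point. Matching estimators suffer from the same defect (Abadie and Imbens, 2008). Dette and Kroll (2025) obtained consistency by drawing only $m=o(n)$ observations, which leaves the user to choose $m$. The smoothed bootstrap for geometric statistics of Roycraft, Krebs and Polonik (2023) requires a density and a bandwidth. To our knowledge, it has remained open whether a bootstrap with full sample size and without tuning parameter is valid for $\xi_n$.

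A candidate comes from another area. The empirical beta copula (Segers, Sibuya and Tsukahara, 2017) replaces the indicators in the empirical copula by beta distribution functions. Kiriliouk, Segers and Tafakori (2018) applied it to tail dependence. They analysed the smoother by writing it as a binomial mixture, and they proposed to resample from it because it is a genuine copula. Kiriliouk, Segers and Tsukahara (2021) proved this scheme to be consistent for the empirical copula process when $C$ has continuous partial derivatives. Their result does not reach $\xi_n$, since $\xi$ is not continuous for uniform convergence of copulas (see Bücher and Dette, 2024).

We show that the scheme is nevertheless valid for $\xi_n$, at every copula. Both of its features are needed. The binomial mixture averages over about $\sqrt n$ neighbours, which is enough to estimate $K_C$. The exactly uniform margins allow us to couple a resample with a true sample in such a way that both have the same neighbours.

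The estimators and the resampling scheme are described in Section 2. In Section 3 we prove almost sure consistency, simultaneously for $\xi_n$ and its versions with several neighbours. Confidence bounds for $\xi(C)$ are the subject of Section 4. In Section 5 we bound the error of the bootstrap in finite samples and show that its order is minimax optimal. The longer proofs are collected in Appendix A.

## 2. Estimators

Let $(X_i,Y_i)$, $i\ge1$, be independent copies of $(X,Y)$ and let $n\ge2$. The letter $c$ denotes absolute constants, whose value may change from line to line. We write $\|\cdot\|$ for the norm of $L^1([0,1]^2)$ and $|\cdot|_p$ for that of $L^p([0,1])$. For a copula $D$, we abbreviate $K_D(u,\cdot)$ to $K_D(u)$.

For weights $w_1\ge\dots\ge w_{n-1}\ge0$ with sum one, put

$$\xi_{n,w}=1-\frac{3}{n^2-1}\sum_{k=1}^{n-1}w_k\sum_{i=1}^{n-k}|r_{i+k}-r_i|. \tag{2.1}$$

The choice $w_1=1$ gives $\xi_n$. Up to boundary terms and normalization, the choice $w_1=\dots=w_M=1/M$ gives the coefficient of Lin and Han (2023).

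Let $F_{n,r}(u)=\mathbb P[\operatorname{Bin}(n,u)\ge r]$ be the distribution function of the $\operatorname{Beta}(r,n+1-r)$ law. The empirical beta copula is

$$\mathbb C_n^\beta(u,v)=\frac1n\sum_{i=1}^nF_{n,i}(u)\,F_{n,r_i}(v).$$

It is a copula because $\sum_rF_{n,r}(u)=nu$. A bootstrap replicate is obtained in two steps.

- **(B1)** Repeat $n$ times, independently: draw $I$ uniformly from $\{1,\dots,n\}$, and then draw independent variables $U^*\sim F_{n,I}$ and $V^*\sim F_{n,r_I}$.
- **(B2)** Compute (1.2) or (2.1) from the $n$ pairs $(U^*,V^*)$, giving $\xi_n^*$ or $\xi_{n,w}^*$.

The pairs in (B1) form a random sample from $\mathbb C_n^\beta$. In the bootstrap world, the parameter is thus $\xi_n^\beta=\xi(\mathbb C_n^\beta)$.

Differentiation in $u$ shows that the conditional distribution function of $\mathbb C_n^\beta$ is the binomial mixture

$$K_n^\beta(u,v)=\sum_{i=1}^nb_i(u)F_{n,r_i}(v),\qquad b_i(u)=\mathbb P[\operatorname{Bin}(n-1,u)=i-1]. \tag{2.2}$$

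Note that $\sum_ib_i(u)=1$ and that $nb_i$ is the density of $F_{n,i}$.

We will need to know how much a conditional law changes between neighbours. Let $U_{(1)}<\dots<U_{(n)}$ be uniform order statistics. For a copula $D$, put $\delta_i=|K_D(U_{(i+1)})-K_D(U_{(i)})|_2\le1$ and $\Omega_{n,p}(D)=n^{-1}\mathbb E\sum_{i<n}\delta_i^p$. Two given observations at distance $s$ are neighbours with probability $(1-s)^{n-2}$, so that

$$\Omega_{n,p}(D)=\mathbb E\int_0^{1-S}|K_D(u+S)-K_D(u)|_2^p\,du,\qquad S\sim\operatorname{Beta}(1,n-1). \tag{2.3}$$

For fixed $D$, continuity of translations in $L^2$ gives $\Omega_{n,2}(D)\to0$. Moreover, $\Omega_{n,1}^2$ and $\Omega_{n,4}$ are at most $\Omega_{n,2}$. For the empirical beta copula, there are bounds that do not depend on the data.

**Proposition 2.1.** *For every configuration of the ranks,*

$$\Omega_{n,1}(\mathbb C_n^\beta)\le cn^{-1/2},\qquad\Omega_{n,2}(\mathbb C_n^\beta)\le cn^{-1}\log n,\qquad\Omega_{n,4}(\mathbb C_n^\beta)\le cn^{-1}.$$

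*Proof.* By (2.2), $|K_n^\beta(u+s,v)-K_n^\beta(u,v)|$ is at most the total variation distance between $\operatorname{Bin}(n-1,u+s)$ and $\operatorname{Bin}(n-1,u)$. Their Kullback–Leibler divergence is at most $x/\{u(1-u)\}$, where $x=ns^2$. By Pinsker's inequality, the integrand in (2.3) at $S=s$ is thus bounded by $\min[1,x/\{u(1-u)\}]^{p/2}$.

The integral of this bound over $u$ is at most $\pi\sqrt x$ for $p=1$ and at most $8x$ for $p=4$. Since $\mathbb E[nS^2]\le2/n$, the first and third claims follow. For $p=2$, Jensen's inequality gives the bound $\int_0^1\min[1,2/\{nu(1-u)\}]\,du\le cn^{-1}\log n$. ∎

## 3. Consistency

Let $L_{n,w}(D)$ be the law of $\sqrt n(\xi_{n,w}-\mathbb E\xi_{n,w})$ under random sampling from a copula $D$, and write $L_n(D)$ in case $w_1=1$. The bootstrap estimates $L_{n,w}(C)$ by $L_{n,w}(\mathbb C_n^\beta)$. Let $W_p$ denote the Wasserstein distance of order $p$, and let $\mathbb E^*$ denote expectation given the data.

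To describe the limit, put

$$H_D(t)=2\int_0^1K_D(u,t)\{1-K_D(u,t)\}\,du,\qquad g_D(a,b)=|a-b|+\tfrac12\{H_D(a)+H_D(b)\}.$$

Since $\int_0^1K_D(u,t)\,du=t$, the function $H_D$ is 2-Lipschitz. Hence $g_D$ is 2-Lipschitz in each argument, with values in $[0,3/2]$. Let $U$ be uniform and, given $U$, let $V_1,V_2,\dots$ be independent with distribution function $K_D(U)$. Writing $g_{ij}=g_D(V_i,V_j)$, define

$$\mu_D(U)=\mathbb E[g_{12}\mid U],\qquad\tau_D(U)=\operatorname{Var}(g_{12}\mid U)+2\operatorname{Cov}(g_{12},g_{23}\mid U),$$

$$\tau(D)=\mathbb E\,\tau_D(U),\qquad\sigma^2(D)=9\{\tau(D)+\operatorname{Var}\mu_D(U)\}.$$

For the independence copula, we recover Chatterjee's value $\sigma^2=2/5$.

**Theorem 3.1.** *For every copula $C$, the following statements hold with probability one as $n\to\infty$.*

1. *We have $\sup_wW_2\{L_{n,w}(\mathbb C_n^\beta),L_{n,w}(C)\}\to0$, the supremum being over all weights in (2.1). In particular, the bootstrap variance of $\sqrt n\,\xi_{n,w}$ is consistent, uniformly in $w$.*
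2. *The $W_2$ distance between $L_n(C)$ and the conditional law of $\sqrt n(\xi_n^*-\xi_n^\beta)$ tends to zero.*
3. *If $\xi(C)<1$, then $\sigma(C)>0$ and both laws in part 2 converge weakly to $N(0,\sigma^2(C))$. Their Kolmogorov distance therefore tends to zero.*

*Proof.* Part 1 is a direct combination of Propositions 3.2 and 3.3 below. For part 2, write

$$\sqrt n(\xi_n^*-\xi_n^\beta)=\sqrt n(\xi_n^*-\mathbb E^*\xi_n^*)+\sqrt n(\mathbb E^*\xi_n^*-\xi_n^\beta). \tag{3.1}$$

- The first term in (3.1) has conditional law $L_n(\mathbb C_n^\beta)$, to which part 1 applies.
- The second term is bounded in absolute value by $cn^{-1/2}\log n$, by Proposition 3.4(a) with $D=\mathbb C_n^\beta$ and Proposition 2.1.

Finally, $\Omega_{n,1}(C)$ and $\Omega_{n,4}(C)$ tend to zero. If $\xi(C)<1$, Proposition 3.4(b) thus shows that $\sigma(C)>0$ and that $L_n(C)$ converges to $N(0,\sigma^2(C))$. Part 3 now follows from part 2 and Pólya's theorem. ∎

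The three propositions just used are proved in Appendix A. The first one follows the strategy of Bickel and Freedman (1981), also adopted by Roycraft, Krebs and Polonik (2023), of bounding the Wasserstein distance between sampling distributions by a distance between populations. The relevant distance here is the metric $D_1$ of Trutschnig (2011).

**Proposition 3.2.** *For all copulas $C$ and $D$, all $n\ge2$ and all weights $w$,*

$$W_2^2\{L_{n,w}(C),L_{n,w}(D)\}\le2048\,\|K_C-K_D\|.$$

**Proposition 3.3.** *For every copula $C$, we have $\|K_n^\beta-K_C\|\to0$ almost surely.*

**Proposition 3.4.** *Let $D$ be a copula and let $n\ge2$.*

*(a) Under sampling from $D$, we have $|\mathbb E\xi_n-\xi(D)+3\Omega_{n,2}(D)|\le c/n$.*

*(b) We have $\tau(D)\ge\{1-\xi(D)\}^4/81$. If $\tau(D)>0$, then*

$$W_1\{L_n(D),N(0,\sigma^2(D))\}\le\frac{c}{\tau(D)}\big\{n^{-1/2}+\Omega_{n,1}(D)+\Omega_{n,4}(D)^{1/2}\big\}.$$

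Part (b) is a quantitative version, for scalar $X$, of the central limit theorem of Lin and Han (2022). Its proof starts from a linearization of the same kind as theirs.

*Remark 3.5.* Conditional distributions have been estimated before by checkerboard and Bernstein copulas whose resolution is of smaller order than $n$ (Junker, Griessenberger and Trutschnig, 2021; Schärer and Trutschnig, 2026; Ansari and Wiesel, 2026). Proposition 3.3 concerns resolution $n$, where the choice of smoother matters. The empirical checkerboard copula of resolution $n$ is also a genuine copula, but its value of $\xi$ is $1-1/n$ whatever the data.

*Remark 3.6.* Since no smoothness is assumed, $X$ may take values in any standard Borel space. As in Chatterjee (2022), map it injectively and measurably into $\mathbb R$, and break ties at random. The resulting ranks are those of a uniform variable $U$, and the conditional law of $Y$ given $U$ is its conditional law given $X$. Theorem 3.1 applies without change. It does not cover ties in $Y$, nor the nearest-neighbour estimator of Azadkia and Chatterjee (2021) for vector $X$.

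## 4. Confidence bounds

Theorem 3.1 concerns the fluctuations of $\xi_n$ around its mean. Inference on $\xi(C)$ also involves the bias, which is governed by

$$m_C(s)=\int_0^{1-s}|K_C(u+s)-K_C(u)|_2^2\,du,\qquad0<s<1.$$

**Condition 4.1.** We have $m_C(s)=o(\sqrt s)$ as $s\downarrow0$.

Condition 4.1 holds if $u\mapsto K_C(u)\in L^2([0,1])$ is Hölder continuous with exponent larger than $1/4$. It also holds under Condition 5.1 below, which allows for jumps.

Let $q_n(\gamma)$ be the conditional $\gamma$-quantile of $\sqrt n(\xi_n^*-\xi_n^\beta)$ and put $\hat\xi_n(\gamma)=\xi_n-q_n(\gamma)/\sqrt n$. By the proof of Theorem 3.1, the centre $\xi_n^\beta$ may be replaced by $\mathbb E^*\xi_n^*$, so that only the bootstrap replicates need to be computed.

**Theorem 4.2.** *Let $C$ be any copula with $\xi(C)<1$ and let $0<\alpha<1$.*

1. *We have $\liminf_n\mathbb P[\xi(C)\ge\hat\xi_n(1-\alpha)]\ge1-\alpha$.*
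2. *The probability that $[\hat\xi_n(1-\alpha/2),\hat\xi_n(\alpha/2)]$ contains $\xi(C)$ tends to $1-\alpha$ if and only if Condition 4.1 holds.*

*Proof.* Write $\sigma=\sigma(C)$ and $a_n=3\sqrt n\,\Omega_{n,2}(C)/\sigma\ge0$, and let $z_\gamma$ be the $\gamma$-quantile of the standard normal distribution function $\Phi$. By Theorem 3.1, $q_n(\gamma)\to\sigma z_\gamma$ almost surely. By Proposition 3.4, $\sqrt n\{\xi_n-\xi(C)\}/\sigma+a_n$ is asymptotically standard normal. Up to $o(1)$, the two coverage probabilities are therefore

$$\Phi(z_{1-\alpha}+a_n)\qquad\text{and}\qquad\Phi(z_{1-\alpha/2}+a_n)-\Phi(z_{\alpha/2}+a_n).$$

Part 1 follows. The second expression is strictly decreasing in $a_n\ge0$, so it tends to $1-\alpha$ if and only if $a_n\to0$.

By (2.3), $\Omega_{n,2}(C)=\mathbb E\,m_C(S)$. We have $\mathbb E\sqrt S\le n^{-1/2}$ and $m_C\le1$, and $\mathbb P(S>s_0)$ is exponentially small for fixed $s_0>0$. Hence Condition 4.1 implies $a_n\to0$.

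Conversely, $m_C(s)\le2m_C(t)+2m_C(s-t)$ for $0<t<s$, so that $s\,m_C(s)\le4\int_0^sm_C(t)\,dt$. Let $s\le1/2$ and $n=\lfloor1/s\rfloor$. The density of $S$ is at least $n/e$ on $[0,s]$, and $ns\ge1/2$. We obtain $m_C(s)\le8e\,\Omega_{n,2}(C)$, so that $a_n\to0$ implies Condition 4.1. ∎

## 5. Finite-sample accuracy

A rate of convergence requires some regularity of the conditional laws.

**Condition 5.1.** There exist a version of $K_C$ and a constant $\Lambda$ such that $\sum_j|K_C(u_{j+1})-K_C(u_j)|_1\le\Lambda$ for all $0<u_1<\dots<u_k<1$.

If $K_C(u,v)$ is monotone in $u$, in the same direction for all $v$, then Condition 5.1 holds with $\Lambda=1$. This covers the Gaussian, Frank and Gumbel families. The condition is preserved by finite mixtures, and it is satisfied by checkerboard copulas and shuffles of $\min(u,v)$. In particular, no density is required.

Let $M_n(C)$ be the law of $\sqrt n\{\xi_n-\xi(C)\}$.

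**Theorem 5.2.**

1. *If Condition 5.1 holds and $\xi(C)<1$, then, for all $n\ge2$,*
$$\mathbb E\,W_1\{L_n(\mathbb C_n^\beta),M_n(C)\}\le\frac{c\,(1+\Lambda)}{\{1-\xi(C)\}^4\sqrt n}.$$
2. *Let $0<\eta<1$, and let $\mathcal C$ be the set of copulas that satisfy $\xi(C)\le\eta$ and Condition 5.1 with $\Lambda=1$. For every sequence of estimators $\hat M_n$,*
$$\liminf_{n\to\infty}\sqrt n\,\sup_{C\in\mathcal C}\mathbb E\,W_1\{\hat M_n,M_n(C)\}>0.$$

*Proof.* 1. Write $\tau=\tau(C)$ and $\sigma=\sigma(C)$, and note that $9\tau\le\sigma^2\le c$. Condition 5.1 gives $\sum_i\delta_i^2\le\Lambda$, and thus $\Omega_{n,2}(C)\le\Lambda/n$. By Proposition 3.4,

$$W_1\{M_n(C),N(0,\sigma^2)\}\le c(1+\Lambda)/(\tau\sqrt n). \tag{5.1}$$

On the event $\tau(\mathbb C_n^\beta)\ge\tau/2$, Propositions 2.1 and 3.4(b) give

$$W_1\{L_n(\mathbb C_n^\beta),N(0,\sigma^2)\}\le c/(\tau\sqrt n)+|\sigma^2(\mathbb C_n^\beta)-\sigma^2|/\sigma.$$

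The complement of this event has probability at most $2\,\mathbb E|\tau(\mathbb C_n^\beta)-\tau|/\tau$. On the complement, the distance is at most $c$. Indeed, every $L_n(D)$ has variance at most $2048$, by Proposition 3.2 applied to $D$ and $\min(u,v)$. Take expectations, and use Proposition 5.3 below and the lower bound on $\tau$ in Proposition 3.4(b).

2. Let $C_\theta(u,v)=\theta\min(u,v)+(1-\theta)uv$. Condition 5.1 holds with $\Lambda=\theta$, and $\xi(C_\theta)=\theta^2$. The function $\theta\mapsto\sigma^2(C_\theta)$ is a polynomial, equal to $2/5$ at $0$ and to $0$ at $1$. Its derivative is therefore nonzero at some $\theta\in(0,\sqrt\eta)$.

Put $\theta_n=\theta+t/\sqrt n$. The $W_1$ distance between $N(0,a^2)$ and $N(0,b^2)$ is $\sqrt{2/\pi}\,|a-b|$ for $a,b>0$. By (5.1), we can thus fix $t$ so large that $W_1\{M_n(C_\theta),M_n(C_{\theta_n})\}\ge n^{-1/2}$ for all large $n$.

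Take the margins to be uniform. The number of observations on the diagonal is sufficient and binomially distributed. Hence the total variation distance $d_n$ between the two laws of the sample satisfies $\limsup_nd_n<1$. By the triangle inequality, the risks of $\hat M_n$ at $C_\theta$ and $C_{\theta_n}$ add up to at least $(1-d_n)n^{-1/2}$. ∎

The proof relied on the following bound, which is also established in Appendix A.

**Proposition 5.3.** *Under Condition 5.1,*

$$\mathbb E|\tau(\mathbb C_n^\beta)-\tau(C)|+\mathbb E|\sigma^2(\mathbb C_n^\beta)-\sigma^2(C)|\le c(1+\Lambda)n^{-1/2}.$$

## Appendix A. Proofs of Propositions 3.2–3.4 and 5.3

We repeatedly use the Efron–Stein inequality in the following form (Boucheron, Lugosi and Massart, 2013, Theorem 3.1). If $Z$ is a square-integrable function of $n$ independent variables and $Z^{(m)}$ is any square-integrable function of all but the $m$th one, then $\operatorname{Var}Z\le\sum_m\mathbb E(Z-Z^{(m)})^2$.

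Put $h(a,b;t)=|\mathbb 1\{a\le t\}-\mathbb 1\{b\le t\}|$. In a sample $V_1,\dots,V_n$ without ties, the absolute difference between the ranks of $V_i$ and $V_j$ is $\sum_lh(V_i,V_j;V_l)$.

For a sample $(U_i,V_i)$ from a copula with conditional distribution function $K$, write $\mathbf U=(U_1,\dots,U_n)$, and let $V_{[i]}$ be the value paired with $U_{(i)}$. Given $\mathbf U$, the $V_{[i]}$ are independent with distribution functions $K_i=K(U_{(i)})$.

*Proof of Proposition 3.2.* Let $(U_i,\varepsilon_i)$ be independent and uniform on the unit square. Let $V_i$ and $V_i'$ be the $\varepsilon_i$-quantiles of $K_C(U_i)$ and $K_D(U_i)$. This gives samples from $C$ and $D$ with the same first coordinates, and $\mathbb E|V_i-V_i'|=\|K_C-K_D\|$.

Put

$$e_{il}=|\mathbb 1\{V_i\le V_l\}-\mathbb 1\{V_i'\le V_l'\}|,\qquad e_i=\sum_le_{il}\le n.$$

Almost surely, $e_{il}=e_{li}$. For $i\ne l$, insert $\mathbb 1\{V_i'\le V_l\}$ between the two indicators. The variable $V_l$ is uniform and independent of $(V_i,V_i')$, while $V_i'$ is uniform and independent of $(V_l,V_l')$. Hence

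$$\mathbb E\,e_{il}\le2\|K_C-K_D\|. \tag{A.1}$$

Let $R_i$ be the rank of $U_i$. Put $w_{ij}=w_{|R_i-R_j|}$ for $i\ne j$ and $w_{ii}=0$. This matrix is symmetric and its row sums are at most $2$, so its operator norm is at most $2$. The two values of $\xi_{n,w}$ differ by $3Z/(n^2-1)$, where

$$Z=\sum_{i<j}w_{ij}\sum_l\Delta_{ijl},\qquad\Delta_{ijl}=h(V_i,V_j;V_l)-h(V_i',V_j';V_l'),$$

and $|\Delta_{ijl}|\le e_{il}+e_{jl}$. Let $Z^{(m)}$ be the same sum for the sample without observation $m$, with ranks recomputed and the same sequence $w$. The difference $Z-Z^{(m)}$ has three parts.

- The terms with $l=m$ and $m\notin\{i,j\}$ contribute at most $2e_m$ in absolute value.
- The terms with $m\in\{i,j\}$ contribute at most $2e_m+\sum_jw_{mj}e_j$.
- If the ranks of $U_i$ and $U_j$ lie at distances $a$ and $b$ from $R_m$, on opposite sides, their weight changes from $w_{a+b}$ to $w_{a+b-1}$. Since $\sum_{b\ge1}(w_{a+b-1}-w_{a+b})\le w_a$, these changes contribute at most $\sum_jw_{mj}e_j$.

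Thus $|Z-Z^{(m)}|\le4e_m+2\sum_jw_{mj}e_j$, and

$$\sum_m(Z-Z^{(m)})^2\le64\sum_me_m^2\le64\,n\sum_me_m.$$

By (A.1) and the Efron–Stein inequality, $\operatorname{Var}Z\le128\,n^3\|K_C-K_D\|$. The squared $W_2$ distance is at most $9n(n^2-1)^{-2}\operatorname{Var}Z$, and $n^4/(n^2-1)^2\le16/9$. ∎

*Proof of Proposition 3.3.* Write $K=K_C$. We pass from $K_n^\beta$ to $K$ through

$$\tilde K_n(u,v)=\sum_ib_i(u)\mathbb 1\{V_{[i]}\le v\},\qquad\bar K_n(u,v)=\sum_ib_i(u)K_i(v).$$

The law $F_{n,r}$ has mean $r/(n+1)$ and variance at most $1/(4n)$. Since $V_{[i]}$ is the order statistic $V_{(r_i)}$, formula (2.2) yields

$$\|K_n^\beta-\tilde K_n\|\le\frac1n\sum_r\int|x-V_{(r)}|\,dF_{n,r}(x)\le\frac1{2\sqrt n}+\frac1n\sum_r\Big|V_{(r)}-\frac r{n+1}\Big|. \tag{A.2}$$

The right-hand side has expectation at most $n^{-1/2}$. It tends to zero almost surely by the Glivenko–Cantelli theorem.

Next, Parseval's identity gives

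$$\sum_ib_i(u)^2=\frac1{2\pi}\int_{-\pi}^\pi\{1-4u(1-u)\sin^2(x/2)\}^{n-1}dx\le c\{nu(1-u)\}^{-1/2},$$

whence

$$\rho_n:=\int_0^1\sum_ib_i(u)^2\,du\le cn^{-1/2}. \tag{A.3}$$

Given $\mathbf U$, the variable $\tilde K_n(u,v)$ has mean $\bar K_n(u,v)$ and variance at most $\sum_ib_i(u)^2$. The conditional mean of $\|\tilde K_n-\bar K_n\|$ is thus at most $\rho_n^{1/2}$. Changing one $V_{[i]}$ changes this norm by at most $1/n$. By the bounded differences inequality, applied conditionally,

$$\mathbb P\big(\|\tilde K_n-\bar K_n\|>\rho_n^{1/2}+\varepsilon\big)\le e^{-2n\varepsilon^2}.$$

The Borel–Cantelli lemma gives $\|\tilde K_n-\bar K_n\|\to0$ almost surely.

Finally, let $J$ be continuous on $[0,1]^2$ and put $\bar J_n(u,v)=\sum_ib_i(u)J(U_{(i)},v)$. Then

$$\|\bar K_n-K\|\le\frac1n\sum_i|K(U_i)-J(U_i,\cdot)|_1+\|\bar J_n-J\|+\|J-K\|.$$

Almost surely, the first term tends to $\|J-K\|$ by the law of large numbers. The second one tends to zero by the Glivenko–Cantelli theorem and the uniform convergence of Bernstein polynomials. Let $J$ run through a sequence converging to $K$ in $L^1$ to conclude. ∎

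*Proof of Proposition 3.4.* We drop $D$ from the notation. Let $\hat G$ be the empirical measure of the $V_i$, let $\lambda$ be Lebesgue measure on $[0,1]$, and put

$$\hat H(t)=\frac1n\sum_{i<n}h(V_{[i]},V_{[i+1]};t),\qquad T_n=\int\hat H\,d\hat G.$$

Then $\xi_n=1-3n^2T_n/(n^2-1)$ and $\xi=1-3\int H\,d\lambda$.

Let $\hat H^{(m)}$ be computed without the observation $(U_m,V_m)$, still with the factor $1/n$. The function $n(\hat H-\hat H^{(m)})$ is a signed sum of at most three indicators of intervals. In particular, $\operatorname{Var}\hat H(t)\le9/n$. Further,

$$\mathbb E[h(V_{[i]},V_{[i+1]};t)\mid\mathbf U]=\big\{K_i(1-K_i)+K_{i+1}(1-K_{i+1})+(K_{i+1}-K_i)^2\big\}(t). \tag{A.4}$$

It follows that

$$\mathbb E\hat H(t)=H(t)+\frac1n\,\mathbb E\sum_{i<n}(K_{i+1}-K_i)^2(t)+O(1/n). \tag{A.5}$$

Here and below, $O(1/n)$ stands for a term bounded in absolute value by $c/n$.

(a) The variable $V_m$ is uniform and independent of $\hat H^{(m)}$. Therefore

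$$\mathbb ET_n=\mathbb E\hat H(V_m)=\int\mathbb E\hat H\,d\lambda+O(1/n)=\int H\,d\lambda+\Omega_{n,2}+O(1/n),$$

which proves the claim.

(b) Consider the Hoeffding decomposition of $g_{12}$ given $U=u$. Its degenerate part is

$$-2\int_0^1\{\mathbb 1(V_1\le t)-K(u,t)\}\{\mathbb 1(V_2\le t)-K(u,t)\}\,dt,$$

and $\tau_D(u)$ is at least the conditional variance of this part. Writing $\Gamma(s,t)=K(u,s\wedge t)-K(u,s)K(u,t)$, we find

$$\tau_D(u)\ge4\iint\Gamma^2\ge4\Big(\iint\Gamma\Big)^2=4\operatorname{Var}(V_1\mid U=u)^2\ge\mathbb E[|V_1-V_2|\mid U=u]^4.$$

As $\mathbb E|V_1-V_2|=(1-\xi)/3$, Jensen's inequality gives the lower bound on $\tau$.

For the normal approximation, put $\epsilon_n=n^{-1/2}+\Omega_{n,1}+\Omega_{n,4}^{1/2}$ and $A_i=g(V_{[i]},V_{[i+1]})$. We have

$$T_n=\frac1n\sum_{i<n}A_i-\int H\,d\lambda+Q+O(1/n),\qquad Q=\int(\hat H-H)\,d(\hat G-\lambda).$$

We first bound the variance of $Q$. Define $Q^{(m)}$ by replacing $\hat H$ by $\hat H^{(m)}$ and removing from $\hat G$ the mass $1/n$ at $V_m$. Then

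$$Q-Q^{(m)}=\int(\hat H-\hat H^{(m)})\,d(\hat G-\lambda)+\frac1n(\hat H^{(m)}-H)(V_m).$$

The first term is at most $6/n$ times the Kolmogorov distance between $\hat G$ and $\lambda$ in absolute value. Its second moment is thus at most $cn^{-3}$, by the Dvoretzky–Kiefer–Wolfowitz inequality. The second term has second moment $n^{-2}\,\mathbb E|\hat H^{(m)}-H|_2^2$. By (A.5) and Minkowski's inequality, $|\mathbb E\hat H-H|_2\le\Omega_{n,1}+c/n$, so this moment is at most $cn^{-2}(n^{-1}+\Omega_{n,1}^2)$. The Efron–Stein inequality yields $n\operatorname{Var}Q\le c\epsilon_n^2$.

Next, (A.4) gives

$$\mathbb E[A_i\mid\mathbf U]=\tfrac12\{\mu(U_{(i)})+\mu(U_{(i+1)})\}+\delta_i^2.$$

Removing $U_{(i)}$ changes $\sum_j\delta_j^2$ by at most $\delta_{i-1}^2+\delta_i^2$, where $\delta_0=\delta_n=0$. Hence $\operatorname{Var}\sum_j\delta_j^2\le4n\Omega_{n,4}$. Together, these bounds show that $\sqrt n(T_n-\mathbb ET_n)$ is within $c\epsilon_n$ in $L^2$ of $Z_1+Z_2$, where

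$$Z_1=\frac1{\sqrt n}\sum_{i<n}(A_i-\mathbb E[A_i\mid\mathbf U]),\qquad Z_2=\frac1{\sqrt n}\sum_{i=1}^n\{\mu(U_i)-\mathbb E\mu(U_i)\}.$$

We use the following consequence of Stein's method (Chen, Goldstein and Shao, 2011, Section 4.7). If $\zeta_1,\dots,\zeta_k$ are centred and 1-dependent and their sum has variance $s^2>0$, then the $W_1$ distance between the law of the sum and $N(0,s^2)$ is at most $cs^{-2}\sum_i\mathbb E|\zeta_i|^3$. Since $\mu$ is bounded, the law of $Z_2$ is thus within $cn^{-1/2}$ of $N(0,\operatorname{Var}\mu(U))$.

Given $\mathbf U$, the $A_i$ are bounded and 1-dependent. Let $s_n^2=\operatorname{Var}(Z_1\mid\mathbf U)$, which is at most $c$. The function $g$ is bounded and Lipschitz, and the $W_1$ distance between $K_i$ and $K_{i+1}$ is $|K_{i+1}-K_i|_1\le\delta_i$. Replacing $K_{i+1}$ and $K_{i+2}$ by $K_i$ in the conditional variance of $A_i$ and in its conditional covariance with $A_{i+1}$, we get

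$$\Big|s_n^2-\frac1n\sum_i\tau_D(U_i)\Big|\le\frac cn\Big(1+\sum_{i<n}\delta_i\Big).$$

Therefore $\mathbb E|s_n^2-\tau|\le c\epsilon_n$.

If $s_n^2\ge\tau/2$, the conditional law of $Z_1$ is within $c/(\tau\sqrt n)+|s_n^2-\tau|/\sqrt\tau$ of $N(0,\tau)$ in $W_1$. The opposite event has probability at most $c\epsilon_n/\tau$, and on it the distance is at most $c$. As $\tau\le c$, the expected distance is at most $c\epsilon_n/\tau$.

Since $Z_2$ is a function of $\mathbf U$, the law of $Z_1+Z_2$ is within $c\epsilon_n/\tau$ of the convolution of $N(0,\tau)$ with the law of $Z_2$. It is therefore within $c\epsilon_n/\tau$ of $N(0,\sigma^2/9)$. Multiplication by $-3n^2/(n^2-1)$ completes the proof. ∎

*Proof of Proposition 5.3.* We keep the notation of the proof of Proposition 3.3. By Condition 5.1, there is a nondecreasing function $\psi$ on $(0,1)$, with total increase at most $\Lambda$, such that $|K(u)-K(u')|_1\le|\psi(u)-\psi(u')|$.

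Both $U_{(i)}$ and the density $nb_i$ have distribution function $F_{n,i}$. Hence

$$\mathbb E\|\bar K_n-K\|\le\frac2n\int\sum_iF_{n,i}(x)\{1-F_{n,i}(x)\}\,d\psi(x).$$

The sum equals $\frac12\mathbb E|N-N'|\le\frac12\sqrt{n/2}$, where $N$ and $N'$ are independent $\operatorname{Bin}(n,x)$ variables. Together with (A.2), this gives

$$\mathbb E\|K_n^\beta-\tilde K_n\|+\mathbb E\|\bar K_n-K\|\le(1+\Lambda)n^{-1/2}. \tag{A.6}$$

For a bounded measurable function $f$ on $[0,1]^4$ and a conditional distribution function $J$, put

$$\Psi_f(J)=\int_0^1\Big\{\int f\,dJ(u)^{\otimes4}\Big\}\,du.$$

Then $\Psi_f(\tilde K_n)$ is the average of $f(V_{[i_1]},\dots,V_{[i_4]})$ with weights $\int_0^1b_{i_1}\cdots b_{i_4}\,du$. These weights form a probability distribution under which each index is uniform.

Given $\mathbf U$, the terms with distinct indices are unbiased for the corresponding terms of $\Psi_f(\bar K_n)$. The other terms have total weight at most $6\rho_n$. Changing one $V_{[i]}$ changes the average by at most $8\sup|f|/n$. By (A.3) and the Efron–Stein inequality, applied conditionally,

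$$\mathbb E|\Psi_f(\tilde K_n)-\Psi_f(\bar K_n)|\le c\,n^{-1/2}\sup|f|. \tag{A.7}$$

Apply (A.7) first to $f=h(v_1,v_2;t)$, for which $\Psi_f(J)=2\int_0^1J(u,t)\{1-J(u,t)\}\,du$. The map from $J$ to this function of $t$ is 2-Lipschitz from $\|\cdot\|$ to $|\cdot|_1$. Integrating over $t$ and using (A.6), we obtain

$$\mathbb E|H_{\mathbb C_n^\beta}-H_C|_1\le c(1+\Lambda)n^{-1/2}. \tag{A.8}$$

Now write $g_{ij}=g_D(v_i,v_j)$. The quantities $\tau(D)$, $\mathbb E\mu_D(U)^2$ and $\mathbb E\mu_D(U)$ are equal to $\Psi_f(K_D)$ with, respectively,

$$f=g_{12}^2+2g_{12}g_{23}-3g_{12}g_{34},\qquad f=g_{12}g_{34},\qquad f=g_{12}.$$

Take $D=\mathbb C_n^\beta$ and replace $g_D$ by $g_C$ in these functions. Because the second margin of $\mathbb C_n^\beta$ is uniform, $\Psi_f(K_n^\beta)$ changes by at most $c|H_{\mathbb C_n^\beta}-H_C|_1$, which is controlled by (A.8).

After the replacement, $f$ is nonrandom, and its supremum and Lipschitz constant are at most $c$. The quantile coupling then gives $|\Psi_f(J)-\Psi_f(J')|\le c\|J-J'\|$. By (A.6) and (A.7),

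$$\mathbb E|\Psi_f(K_n^\beta)-\Psi_f(K)|\le c(1+\Lambda)n^{-1/2}.$$

Since $\sigma^2(D)=9\{\tau(D)+\mathbb E\mu_D(U)^2-(\mathbb E\mu_D(U))^2\}$ and all terms are bounded, the proposition follows. ∎

## References

Abadie, A. and G. W. Imbens (2008). On the failure of the bootstrap for matching estimators. *Econometrica* 76, 1537–1557.

Ansari, J. and J. Wiesel (2026). Dependence measures via adapted optimal transport: stability and rates of convergence. arXiv:2606.07354.

Azadkia, M. and S. Chatterjee (2021). A simple measure of conditional dependence. *Annals of Statistics* 49, 3070–3102.

Azadkia, M. and H. Dette (2026). Kernel estimation of Chatterjee's dependence coefficient. arXiv:2602.14206.

Bickel, P. J. and D. A. Freedman (1981). Some asymptotic theory for the bootstrap. *Annals of Statistics* 9, 1196–1217.

Boucheron, S., G. Lugosi and P. Massart (2013). *Concentration Inequalities*. Oxford University Press.

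Bücher, A. and H. Dette (2024). On the lack of weak continuity of Chatterjee's correlation coefficient. arXiv:2410.11418.

Chatterjee, S. (2021). A new coefficient of correlation. *Journal of the American Statistical Association* 116, 2009–2022.

Chatterjee, S. (2022). A survey of some recent developments in measures of association. arXiv:2211.04702.

Chen, L. H. Y., L. Goldstein and Q.-M. Shao (2011). *Normal Approximation by Stein's Method*. Springer.

Dette, H. and F. Han (2026). Efficient estimation of measures of functional dependence. arXiv:2610.25421.

Dette, H. and M. Kroll (2025). A simple bootstrap for Chatterjee's rank correlation. *Biometrika* 112.

Dette, H., K. F. Siburg and P. A. Stoimenov (2013). A copula-based non-parametric measure of regression dependence. *Scandinavian Journal of Statistics* 40, 21–41.

Junker, R. R., F. Griessenberger and W. Trutschnig (2021). Estimating scale-invariant directed dependence of bivariate distributions. *Computational Statistics & Data Analysis* 153, 107058.

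Kiriliouk, A., J. Segers and L. Tafakori (2018). An estimator of the stable tail dependence function based on the empirical beta copula. *Extremes* 21, 581–600. arXiv:1709.03794.

Kiriliouk, A., J. Segers and H. Tsukahara (2021). Resampling procedures with empirical beta copulas. In *Pioneering Works on Extreme Value Theory*. Springer.

Kroll, M. (2024). Asymptotic normality of Chatterjee's rank correlation. arXiv:2408.11547.

Lin, Z. and F. Han (2022). Limit theorems of Chatterjee's rank correlation. arXiv:2204.08031.

Lin, Z. and F. Han (2023). On boosting the power of Chatterjee's rank correlation. *Biometrika* 110, 283–299.

Lin, Z. and F. Han (2024). On the failure of the bootstrap for Chatterjee's rank correlation. *Biometrika* 111, 1063–1070.

Roycraft, B., J. Krebs and W. Polonik (2023). Bootstrapping persistent Betti numbers and other stabilizing statistics. *Annals of Statistics* 51, 1484–1509.

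Schärer, K. and W. Trutschnig (2026). Estimating conditional distributions via Sklar's theorem and empirical checkerboard approximations, with consequences to nonparametric regression. arXiv:2602.01144.

Segers, J., M. Sibuya and H. Tsukahara (2017). The empirical beta copula. *Journal of Multivariate Analysis* 155, 35–51.

Trutschnig, W. (2011). On a strong metric on the space of copulas and its induced dependence measure. *Journal of Mathematical Analysis and Applications* 384, 690–705.
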